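\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\X{{\mathfrak X}}
\def\A{{\mathcal A}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\1{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\bar}{\overline}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Annihilating Random Walks in Adjacent Domains:\\
All Hydrodynamic Regimes and the Sharp Rate of Propagation of Chaos}
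\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two families of $N$ random walks, on lattices of mesh $\eps$ in adjacent Lipschitz domains of
$\R^d$, annihilate across the interface with strength $\lambda$. Chen and Fan found the
hydrodynamic limit for fixed $\lambda$ and $N\eps^d=1$. We find it with no restriction relating
$N$, $\eps$ and $\lambda$, for all mutually singular initial measures. Let $G=\eps^{1-d}$ if
$d\ge2$ and $G=\log(1/\eps)$ if $d=1$. For fixed $\lambda$, the equation of Chen and Fan is the
limit if and only if $G/N\to0$. When $N$ is of order $G$, the reaction rate is renormalized.
When $\lambda\to\infty$ and $G/N\to0$, the species segregate on the interface. For fixed
$\lambda$ and independent initial positions with bounded densities, we show that chaos
propagates with uniform error of order $G/N$, and that this order is attained.
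\end{abstract}

\tableofcontents

\section{Introduction}

Charges of opposite sign in a solar cell move in different materials and can recombine only
where the materials touch. Chen and Fan \cite{CF1} proposed a lattice model of this process. Two
bounded Lipschitz domains $D_\pm\subset\R^d$ share an interface $I$. Each is discretized with
mesh $\eps$ and carries $N$ random walks. A positive and a negative particle that face each
other across $I$ are removed at a rate of order $\lambda/(N\eps^{d+1})$. The main theorems of
\cite{CF1} say that the correlation functions factorize and that the particle densities
converge to the solution of
\begin{equation}\label{E:pde}
\frac{\partial u_\pm}{\partial t}=\frac1{2\rho_\pm}\nabla\cdot(\rho_\pm\nabla u_\pm)
\ \text{ in }D_\pm,\qquad
\frac{\rho_\pm}2\,\frac{\partial u_\pm}{\partial\vec n_\pm}=a\,u_+u_-\1_I
\ \text{ on }\partial D_\pm,
\end{equation}
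with $a=\lambda$. Here $\rho_\pm$ determines the drift and $\vec n_\pm$ is the inward normal.
Those theorems give no rate of convergence. They assume that $\lambda$ is fixed, that
$N\eps^d=1$ (or tends to $1$), that the limiting initial densities are continuous, and that the
initial occupation numbers have bounded second moments.

The closest later work concerns reflected diffusions that interact at distance $\delta$. Their
hydrodynamic limit is established in \cite{CF2} under the condition $\liminf N\delta^d>0$,
together with an example in which it fails for very small $\delta$. An expansion of their
correlation functions and a short-time fluctuation limit are obtained in \cite{CF3} under the
condition $\liminf N\delta^{2d}>0$. As far as we know, the threshold for the validity of
\eqref{E:pde} has not been located in either model, and the behavior at the threshold and for
diverging $\lambda$ has not been described. We answer these questions for the lattice model.

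Related phenomena are known for reactions in the bulk. Rates renormalized by repeated
encounters go back to Smoluchowski and to Collins and Kimball \cite{CK}, and are derived
rigorously in \cite{LX,Sz,HR}. Segregation under fast bulk annihilation is derived from a
particle system in \cite{DFPV}. Verzini and Zilio \cite{VZ} study segregation and H\"older
bounds for an elliptic system with the boundary coupling of \eqref{E:pde}. Rates of
propagation of chaos for bimolecular reactions with a fixed kernel are given in \cite{LLN}.

\subsection{Main results}

Let $N\to\infty$ and $\eps\to0$, and allow $\lambda\in(0,\infty)$ to vary. Put
\begin{equation}\label{E:G}
G:=\begin{cases}\eps^{1-d},&d\ge2,\\ \log(1/\eps),&d=1,\end{cases}\qquad
\alpha:=\lim\frac1\lambda,\qquad \beta:=\lim\frac GN.
\end{equation}
Every sequence of parameters has a subsequence along which $\alpha,\beta\in[0,\infty]$ exist.
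Our first result (Theorem \ref{T:hydro}) says that the limit solves \eqref{E:pde} with the
following rate.
\begin{center}
\begin{tabular}{lll}
Regime & Parameters & Rate\\ \hline
free & $\alpha+\beta=\infty$ & $a=0$\\
mean field & $\beta=0<\alpha<\infty$ & $a=1/\alpha$\\
critical & $0<\beta<\infty$, $\alpha<\infty$ & $(\alpha+C\beta)^{-1}\le a(z)\le(\alpha+c\beta)^{-1}$\\
segregated & $\alpha=\beta=0$ & $a=\infty$
\end{tabular}
\end{center}
The value $a=\infty$ means that $u_+u_-=0$ on $I$ and that the two boundary fluxes agree. In
the critical regime, $a$ is determined by a two-particle problem. It depends on how the
interface is discretized, so a further subsequence can be necessary; Example \ref{Ex:flat}
computes it for a flat interface. Chaos propagates in all four regimes (Theorem \ref{T:chaos}).

In particular, for fixed $\lambda$ and $d\ge2$, the hydrodynamic limit of \cite{CF1} holds
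\emph{if and only if} $N\eps^{d-1}\to\infty$. No density or moment condition is needed at time
zero. We ask only that the two limiting initial measures be mutually singular, which is
automatic if one of them does not charge $I$. When $a$ is bounded below, this condition is
also necessary for a solution to exist (Proposition \ref{P:unique}).

Our second result (Theorem \ref{T:rate}) is quantitative. For fixed $\lambda$ and independent
initial positions with bounded densities, the correlation functions are within $CG/N$ of
products of the solution of the lattice version of \eqref{E:pde}, uniformly in space and on
bounded time intervals. This order is attained. In the scaling $N\eps^d=1$ with $d\ge2$ it
equals $N^{-1/d}$, so for $d\ge3$ the bias is larger than the random fluctuations. We do not
prove rates in the critical or segregated regime, or for the deterministic passage from the
lattice equation to \eqref{E:pde}.

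\subsection{Key ideas}

Deleting one particle changes the set of survivors by exactly one particle. This is the tracer
coupling for two-species annihilation; see Cabezas, Rolla and Sidoravicius \cite{CRS}. With the
Efron--Stein inequality, it gives concentration for all values of the parameters. It therefore
remains to identify the mean, and uniqueness for an infinite hierarchy is never needed.

When $\alpha+\beta>0$, we test the two-particle equation against a corrector built from the
survival probability of an isolated pair. Such correctors were used in the bulk by Hammond and
Rezakhanlou \cite{HR}. When $\alpha=\beta=0$, a counting argument gives $u_+u_-=0$ almost
everywhere on $I$. We deduce that $u_\pm$ are continuous, and obtain uniqueness from a
parabolic form of Kato's inequality for measures (compare \cite{BP}). For the sharp rate, we
write each correlation function exactly as a Feynman--Kac functional of the system with the
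tagged particles deleted, and we bound its variance by following the tracer.

Section 2 sets up the model and the limiting equation, and states the theorems. Section 3
treats the coupling and the correlation functions. Section 4 proves the hydrodynamic limit,
and Section 5 proves propagation of chaos and its rate.

\section{Notations and Preliminaries}

The constants $c,C\in(0,\infty)$ may change from line to line. They never depend on $N$ or
$\eps$, and they depend on $\lambda$ only in Theorem \ref{T:rate} and its proof. We write
$\nu(f)$ or $\<f,\nu\>$ for $\int f\,d\nu$. As in \cite{CF1}, $\eps$ is a small number of the
form $2^{-j}$. Statement numbers in \cite{CF1} refer to its arXiv version.

\subsection{Interacting random walks in domains}

\begin{assumption}\label{A:setting}
The sets $D_\pm$ are disjoint bounded Lipschitz domains, and the functions
$\rho_\pm\in C^1(\bar D_\pm)$ are strictly positive. The interface
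$I=\bar D_+\cap\bar D_-$ is nonempty, and its surface measure $\sigma$ satisfies
$\sigma(I\cap B(z,r))\ge cr^{d-1}$ for $z\in I$ and $r\le1$.
\end{assumption}

This regularity of $I$ is the property used in \cite[Lemma 2.4]{CF1} to discretize $\sigma$.
We allow any discretization by a finite set $I^\eps\subset I$ and weights $\sigma_\eps$ such that
\begin{equation}\label{E:sigma}
c\eps^{d-1}\le\sigma_\eps(z)\le C\eps^{d-1},\qquad
\#(I^\eps\cap B(x,r))\le C(1\vee r/\eps)^{d-1},\qquad \sigma_\eps\to\sigma\ \text{weakly}.
\end{equation}

Let $D_\pm^\eps\subset\eps\Z^d\cap D_\pm$ be the lattice domains of
\cite[Section 2.1.2]{CF1}, with the nearest-neighbor walks defined there. These walks jump at
rate $d/\eps^2$ and are simple random walks when $\rho_\pm=1$. They are reversible for a
measure $m$ that satisfies $c\eps^d\le m(x)\le C\eps^d$ and converges weakly to $\rho_\pm dx$.
To each $z\in I^\eps$ attach sites $z_\pm\in D_\pm^\eps$ within distance $C\eps$ of $z$. On
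$S:=D_+^\eps\times D_-^\eps$ define
\[
\kappa:=\sum_{z\in I^\eps}\sigma_\eps(z)\,\delta_{(z_+,z_-)},\qquad
V(x,y):=\frac\lambda N\,\frac{\kappa(x,y)}{m(x)m(y)}.
\]
Identifying $I$ with $\{(z,z):z\in I\}$, we have $\kappa\to\sigma$ weakly.

There are at most $N$ particles of each sign. They move independently, and a living pair at
$(x,y)\in S$ is annihilated at rate $V(x,y)$. For $N\eps^d=1$ this is the process of
\cite[Definition 2.8]{CF1}.\footnote{With this rate the boundary flux is $\lambda u_+u_-$, as
computed in the proof of \cite[Theorem 3.5]{CF1}. The equations stated there carry
$\lambda/2$. The difference is only a normalization of $\lambda$.} The empirical measure
$\X_t^\pm$ gives mass $1/N$ to each living particle of sign $\pm$.

For $\vec x\in(D_+^\eps)^n$ and $\vec y\in(D_-^\eps)^k$, the \emph{correlation function} is
\[
\gamma_t^{(n,k)}(\vec x,\vec y):=
\frac{\E\,\#\{\text{ordered tuples of distinct living particles at }(\vec x,\vec y)
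\text{ at time }t\}}{N^{n+k}\prod_im(x_i)\prod_jm(y_j)}.
\]
For functions $f_\pm$ we write
$f^{\otimes(n,k)}(\vec x,\vec y):=\prod_if_+(x_i)\prod_jf_-(y_j)$.

\subsection{Discrete heat kernel}

Let $\A^\eps$, $P_t^\eps$ and $p_t^\eps$ be the generator, the semigroup and the transition
density with respect to $m$ of the walk. Let $P_t$ and $p_t$ be the semigroup and the density
with respect to $\rho_\pm dx$ of the reflected diffusion with generator
$\A=\frac1{2\rho_\pm}\nabla\cdot\rho_\pm\nabla$. The argument determines the sign. On product
spaces the same symbols, and $m$, refer to independent coordinates. Operators act on a measure
through their kernels, so that $P_t^\eps\kappa(\xi)=\sum_{\xi'}p_t^\eps(\xi,\xi')\kappa(\xi')$.

Put $\ell(t):=\eps\vee(\sqrt t\wedge1)$. We use the following results from
\cite[Theorems 5.10, 2.10 and 2.12]{CF1}:
\begin{gather}
p_t^\eps(x,y)\le C\ell(t)^{-d}e^{-c|x-y|/\ell(t)}\quad(t>0),\qquad
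p_t^\eps(x,x)\ge c\,\ell(t)^{-d}\quad(t\le1),\label{E:hk}\\
\sup_{t_0\le t\le T}\ \sup_{x,y}|p_t^\eps(x,y)-p_t(x,y)|\to0\qquad(0<t_0<T).\label{E:lclt}
\end{gather}
The upper bound for $t>1$ follows from the case $t=1$ and the semigroup property. The kernel
$p_t$ is positive and continuous up to the boundary. It obeys the upper bound in \eqref{E:hk}
with $\eps=0$, and $p_t(x,y)\ge ct^{-d/2}e^{-C|x-y|^2/t}$ for $t\le1$; see \cite{BH,GS}.

The upper bound and the strong Markov property give
\begin{equation}\label{E:exit}
\P_x\Big(\sup_{s\le h}|X_s-x|>r\Big)\le Ce^{-cr/\ell(h)}\qquad(h\le1)
\end{equation}
for both the walk and the diffusion. Together with \eqref{E:lclt}, this shows that
$P_t^\eps\phi\to P_t\phi$ uniformly in space and in $t\le T$, for every continuous $\phi$.

Let $b$ be the density with respect to $m$ of the marginal of $\kappa$ on $D_\pm^\eps$. Let
$R_\theta:=\int_0^\infty e^{-\theta t}P_t^\eps\,dt$ on $S$, and $R:=R_1$. Summing \eqref{E:hk}
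over annuli with the help of \eqref{E:sigma} gives
\begin{equation}\label{E:surf}
P_t^\eps b\le\frac C{\ell(t)},\qquad P_t^\eps\kappa\le\frac C{\ell(t)^{d+1}},\qquad
R\kappa\le CG,\qquad\sum_{|\xi'-\xi|\ge\delta}R(\xi,\xi')\kappa(\xi')\le C_\delta .
\end{equation}
Here we used $\int_0^1\ell(t)^{-d-1}dt\le CG$. Likewise
$\int_Ip_t(x,z)\sigma(dz)\le C(1+t^{-1/2})$. In the other direction,
\begin{equation}\label{E:diag}
\kappa(\xi)\int_0^\eps p_t^\eps(\xi,\xi)\,dt\ge c\eps^{d-1}\int_0^\eps\ell(t)^{-2d}dt\ge cG
\qquad(\xi\in\supp\kappa).
\end{equation}

\begin{lem}\label{L:local}
Fix $\theta\ge1$ and $\phi\in C(\bar D_+\times\bar D_-)$. Then
$\|R_\theta(\phi\nu')-\phi R\nu'\|_\infty=o(G)$, uniformly over measures $0\le\nu'\le\kappa$.
\end{lem}

\begin{proof}
Let $\omega_\phi$ be the modulus of continuity of $\phi$. By \eqref{E:surf},
$|R_\theta(\phi\nu')-\phi R_\theta\nu'|\le C\omega_\phi(\delta)G+C_\delta$. Splitting the time
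integral at $\delta$ gives $0\le(R-R_\theta)\nu'\le C\theta\delta G+C_\delta$. Divide by $G$,
let $\eps\to0$, and then let $\delta\to0$.
\end{proof}

\subsection{The effective annihilation rate}

Let $w(\xi)$ be the probability that an isolated pair started at $\xi\in S$ survives until an
independent exponential time of mean one. Define
\[
w=(1+V-\A^\eps)^{-1}1,\qquad \nu:=\lambda w\kappa,\qquad \Lambda:=(1/\lambda+G/N)^{-1}.
\]
Since $(1-\A^\eps)w=1-Vw$, we have
\begin{equation}\label{E:w}
w+R\nu/N=1.
\end{equation}

\begin{prop}\label{P:nu}
We have $\nu\le(1/\lambda+cG/N)^{-1}\kappa\le C\Lambda\kappa$. For continuous $\phi$,
\begin{equation}\label{E:nu}
\kappa(\phi)=\nu\big(\phi\,(1/\lambda+R\kappa/N)\big)+o(1).
\end{equation}
If $\alpha+\beta>0$, then the measures $\nu$ are weakly relatively compact, and every limit has
the form $a\sigma$ with $(\alpha+C\beta)^{-1}\le a\le(\alpha+c\beta)^{-1}$.
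\end{prop}

\begin{proof}
Keep only the diagonal term in \eqref{E:w}. By \eqref{E:diag}, $w(1+c\lambda G/N)\le1$ on
$\supp\kappa$, which is the first claim. Integrating \eqref{E:w} against $\phi\kappa$ and using
symmetry gives $\kappa(\phi)=\nu(\phi)/\lambda+\nu(R(\phi\kappa))/N$. By Lemma \ref{L:local},
replacing $R(\phi\kappa)$ by $\phi R\kappa$ costs $o(\Lambda G/N)$, and $\Lambda G/N\le1$. This
proves \eqref{E:nu}. The bounds on $a$ follow from the first claim and from \eqref{E:nu} with
$\phi\ge0$ and $R\kappa\le CG$.
\end{proof}

\begin{example}\label{Ex:flat}
Let $d\ge2$, $D_+=(0,1)^d$, $D_-=(0,1)^{d-1}\times(-1,0)$ and $\rho_\pm=1$. Fix an integer
$M\ge1$. Take $I^\eps=(M\eps\Z^{d-1}\cap(0,1)^{d-1})\times\{0\}$, $\sigma_\eps=(M\eps)^{d-1}$
and $z_\pm=z\pm\eps e_d$. Let $h_t$ be the transition density, with respect to the weight
$\deg/(2d)$, of simple random walk with jump rate $d$ on $\Z^{d-1}\times\{1,2,\dots\}$. Put
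\[
g_M:=M^{d-1}\int_0^\infty\sum_{v\in M\Z^{d-1}}h_t\big((0,1),(v,1)\big)^2dt.
\]
Rescale time by $\eps^2$ and apply dominated convergence, using \eqref{E:hk} and
\eqref{E:surf}. This gives $R\kappa/G\to g_M$ uniformly on the part of $\supp\kappa$ at a fixed
positive distance from the edge of $I$. In the critical regime, \eqref{E:nu} then yields
\[
a=(\alpha+g_M\beta)^{-1}.
\]
The term $v=0$ shows that $g_M\to\infty$ as $M\to\infty$. Thus $a$ depends on the
discretization, and $\nu$ need not converge if two values of $M$ are used alternately.
\end{example}

\subsection{The hydrodynamic equation}

\begin{definition}\label{D:sol}
Let $\mu_\pm$ be finite measures on $\bar D_\pm$. Let $a$ be a bounded nonnegative Borel
function on $I$, or let $a=\infty$. A \emph{solution with rate $a$} is a pair of nonnegative
functions $u_\pm\in C((0,\infty)\times\bar D_\pm)$ for which there is a finite positive measure
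$J$ on $(0,\infty)\times I$ such that
\begin{equation}\label{E:mild}
u_\pm(t,x)=P_t\mu_\pm(x)-\int_{(0,t)\times I}p_{t-s}(x,z)\,J(ds,dz).
\end{equation}
In addition, we require $J=a\,u_+u_-\,dt\,d\sigma$ if $a$ is bounded, and $u_+u_-=0$ on
$(0,\infty)\times I$ if $a=\infty$.
\end{definition}

For constant $a$ and continuous initial densities, this is the integral equation of
\cite[Proposition 2.19]{CF1}. In the next lemma, $D$ is either domain and $\|\cdot\|_1$ is the
norm of $L^1(\rho\,dx)$.

\begin{lem}\label{L:kato}
Let $v\in C([s,t]\times\bar D)$, and let $\omega$ be a finite signed measure on
$[s,t)\times\bar D$ such that
\[
v(\tau')=P_{\tau'-\tau}v(\tau)-\int_{[\tau,\tau')\times\bar D}p_{\tau'-r}(\cdot,y)\,\omega(dr,dy)
\qquad(s\le\tau<\tau'\le t).
\]
If $\chi$ is Borel, $|\chi|\le1$ and $\chi v=|v|$, then
$\|v(t)\|_1\le\|v(s)\|_1-\int\chi\,d\omega$.
\end{lem}

\begin{proof}
Let $\Phi(x)=\sqrt{1+x^2}$. Convexity and Jensen's inequality give
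\[
\|\Phi(v(\tau'))\|_1\le\|\Phi(v(\tau))\|_1
-\int_{[\tau,\tau')\times\bar D}P_{\tau'-r}\big[\Phi'(v(\tau'))\big](y)\,\omega(dr,dy).
\]
Sum over a partition of $[s,t]$ and let the mesh tend to zero. By uniform continuity,
\begin{equation}\label{E:kato}
\|\Phi(v(t))\|_1\le\|\Phi(v(s))\|_1-\int\Phi'(v)\,d\omega.
\end{equation}
Let $\zeta$ be a finite sum of products of a $C^1$ function of time and a function in the
domain of the Feller generator on $C(\bar D)$. Such functions are dense in
$C([s,t]\times\bar D)$. Each satisfies the hypothesis with the finite measure
$(\A-\partial_r)\zeta\,\rho\,dy\,dr$. Apply \eqref{E:kato} to $v/\delta+\zeta$, multiply by
$\delta$, and let $\delta\downarrow0$. This proves the lemma for
$\chi=\sgn(v)+\Phi'(\zeta)\1_{\{v=0\}}$, where $\sgn0=0$. The functions $\Phi'(\zeta)$
approximate any Borel function with values in $[-1,1]$ in $L^1(|\omega|)$, so the general case
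follows.
\end{proof}

\begin{prop}\label{P:unique}
{\rm(a)} There is at most one solution with given rate and initial measures.

\noindent{\rm(b)} If $a=\infty$ or $\inf a>0$, a solution can exist only if $\mu_+$ and $\mu_-$
are mutually singular as measures on $\R^d$.
\end{prop}

\begin{proof}
(a) Given two solutions, put $v_\pm=u_\pm-\tilde u_\pm$ and $\omega=J-\tilde J$. If $a$ is
bounded, take $\chi_\pm=\sgn v_\pm$. Then $(\chi_++\chi_-)\omega\ge0$, since the product
$u_+u_-$ increases in each factor. If $a=\infty$, then $v_+v_-\le0$ on $I$, so on $I$ we may
take $\chi_+=-\chi_-=\sgn(v_+-v_-)$. In both cases Lemma \ref{L:kato} shows that
$\|v_+(t)\|_1+\|v_-(t)\|_1$ is nonincreasing. By \eqref{E:mild} it is at most
$2(J+\tilde J)((0,t)\times I)$, which tends to zero as $t\downarrow0$.

(b) Suppose that $\mu_0=\mu_+\wedge\mu_-$ is nonzero. It is carried by $I$. For small $t$, the
Gaussian lower bound and Assumption \ref{A:setting} give
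\[
\int_t^{2t}\!\!\int_IP_s\mu_+\wedge P_s\mu_-\,d\sigma\,ds
\ge ct^{1-d/2}\int_I\mu_0(B(z,\sqrt t))\,\sigma(dz)\ge c\sqrt t\,\mu_0(I).
\]
The corresponding integral of the last term in \eqref{E:mild} is at most
$C\sqrt t\,J((0,2t)\times I)=o(\sqrt t)$. Hence
$\int_t^{2t}\!\int_Iu_+\wedge u_-\ge c\sqrt t$. By the Cauchy--Schwarz inequality,
$\int_t^{2t}\!\int_Iu_+u_-\ge c$ for all small $t$. This is impossible if $a=\infty$, and it
contradicts the finiteness of $J$ if $\inf a>0$.
\end{proof}

\subsection{Main results (rigorous statements)}

\begin{thm}[Hydrodynamic limit]\label{T:hydro}
Let $N\to\infty$ and $\eps\to0$, and suppose that the limits in \eqref{E:G} exist. Suppose
that $\X_0^\pm$ converge in law to deterministic, mutually singular measures $\mu_\pm$. If
$\alpha+\beta>0$, let $a$ be given by $\nu\to a\sigma$. If $\alpha=\beta=0$, let $a=\infty$.
Then the solution $(u_+,u_-)$ with rate $a$ exists, and for all $T>0$ and
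$\phi\in C(\bar D_\pm)$,
\begin{equation}\label{E:conv}
\sup_{t\le T}\big|\<\phi,\X_t^\pm\>-\<\phi,u_\pm(t)\rho_\pm dx\>\big|\to0
\quad\text{in probability}.
\end{equation}
At $t=0$, the measure $u_\pm(t)\rho_\pm dx$ is understood to be $\mu_\pm$.
\end{thm}

By Proposition \ref{P:nu}, the convergence of $\nu$ is automatic in the free and mean-field
regimes. In the critical regime, every subsequence has a further subsequence along which it
holds. This gives the table in Section 1.1.

\begin{thm}[Propagation of chaos]\label{T:chaos}
In the setting of Theorem \ref{T:hydro}, fix $n,k$ and $0<t_0<T$. Uniformly in $t\in[t_0,T]$,
the difference $\gamma_t^{(n,k)}-u(t)^{\otimes(n,k)}$ tends to zero
\begin{enumerate}
\item[\rm(a)] in $L^1(m)$, in every regime;
\item[\rm(b)] uniformly on $\{\min_{i,j}|x_i-y_j|\ge\delta\}$ for each $\delta>0$, if
$\alpha+\beta>0$;
\item[\rm(c)] uniformly on $(D_+^\eps)^n\times(D_-^\eps)^k$, if $\alpha+\beta>0$ and
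$\lambda G/N\to0$.
\end{enumerate}
\end{thm}

\begin{cor}[Sharp threshold]\label{C:threshold}
Fix $\lambda>0$, let $N\to\infty$ and $\eps\to0$, and suppose that $\X_0^\pm$ converge in law
to nonzero, mutually singular measures $\mu_\pm$. Then \eqref{E:conv} holds for the solution
with rate $\lambda$ if and only if $G/N\to0$. In that case the correlation functions converge
uniformly, as in Theorem \ref{T:chaos}(c).
\end{cor}

\begin{proof}
Only necessity remains to be shown. If $G/N\not\to0$, then along a subsequence the limit $u$ is
a solution with a rate $a\le(1/\lambda+c\beta)^{-1}<\lambda$. If $u$ were also a solution with
rate $\lambda$, comparing total masses would give $\iint(\lambda-a)u_+u_-\,d\sigma\,dt=0$. Then
$J=0$, so $u_\pm=P_t\mu_\pm>0$, which is a contradiction.
\end{proof}

Given densities $0\le g_\pm\le K$ on $D_\pm^\eps$, let $u^\eps$ solve the lattice equations
\begin{equation}\label{E:lattice}
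\partial_tu_+^\eps(x)=\A^\eps u_+^\eps(x)
-\lambda\sum_y\frac{\kappa(x,y)}{m(x)}u_+^\eps(x)u_-^\eps(y),\qquad u_+^\eps(0)=g_+,
\end{equation}
and the analogous equations for $u_-^\eps$. This finite system has a unique global solution,
and $0\le u_\pm^\eps\le K$.

\begin{thm}[Sharp rate]\label{T:rate}
Fix $\lambda,K,T>0$ and $n,k$. Start $N$ particles of each sign at independent positions with
laws $g_\pm m$, where $g_\pm\le K$. Then, for all $N$, all small $\eps$ and all $t\le T$,
\begin{gather}
\big\|\gamma_t^{(n,k)}-u^\eps(t)^{\otimes(n,k)}\big\|_\infty\le C\,G/N,\label{E:rate1}\\
\E\big|\<\phi,\X_t^\pm\>-\<\phi,u_\pm^\eps(t)m\>\big|
\le C\|\phi\|_\infty\big(N^{-1/2}+G/N\big).\label{E:rate2}
\end{gather}
If also $g_\pm\ge1/K$, there are constants $t_1,c>0$ such that, whenever $\eps$ and $G/N$ are
small enough,
\begin{equation}\label{E:rate3}
\E\<1,\X_{t_1}^\pm\>-\<1,u_\pm^\eps(t_1)m\>\ge c\,G/N.
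\end{equation}
\end{thm}

Both terms in \eqref{E:rate2} are therefore needed: the first by the central limit theorem at
$t=0$, and the second by \eqref{E:rate3}.

\section{Coupling and Correlation Functions}

\subsection{Deleting one particle}

Give each particle $i$ a free path $X_i$, which continues after the particle dies. Extend $V$
symmetrically, and set it to zero on pairs of equal sign. To each pair $i,j$ of opposite signs
attach an independent exponential clock $e_{ij}$ of mean one, and put
\[
\tau_{ij}:=\inf\Big\{t:\int_0^tV(X_i(s),X_j(s))\,ds\ge e_{ij}\Big\}.
\]
The finite $\tau_{ij}$ are almost surely distinct. Go through them in increasing order, and
kill $i$ and $j$ at time $\tau_{ij}$ if both are then alive. By lack of memory, this constructs
our process. For a set $U$ of particles, the \emph{system without $U$} is built from the same
paths and clocks, with the particles of $U$ dead from the start.

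\begin{lem}\label{L:tracer}
Let $i\notin U$. At each time $t$, the sets of living particles in the systems without $U$ and
without $U\cup\{i\}$ differ by exactly one particle, called the carrier. The successive
carriers $i=i_0,i_1,\dots$ are distinct, and $i_l$ takes over at time $\tau_{i_{l-1}i_l}$.
\end{lem}

\begin{proof}
Use induction over the ordered times. A pair that does not contain the carrier is treated alike
in both systems. Suppose that the pair consists of the carrier and a particle $j$. If $j$ is
dead, nothing happens. Otherwise both die in the system in which the carrier is alive, while
$j$ survives in the other system. So $j$ becomes the carrier, and the old carrier is dead in
both systems from then on.
\end{proof}

We write $Z_t^i$ for the position of the carrier and call it the \emph{tracer}.

Suppose that the initial positions are independent, or deterministic. Let the $i$th
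\emph{block} consist of the path $X_i$ and, if $i$ is positive, the clocks $e_{ij}$. The blocks
are independent, and the system without $i$ does not depend on the $i$th block. The
Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{E:ES}
\Var F\le\sum_i\E(F-F_i)^2
\end{equation}
whenever $F$ and $F_i$ are square-integrable functions of the blocks and $F_i$ does not depend
on the $i$th one. With Lemma \ref{L:tracer} it gives, for all $\lambda$, $\eps$ and $t$,
\begin{equation}\label{E:var}
\Var\<\phi,\X_t^\pm\>\le2\|\phi\|_\infty^2/N.
\end{equation}

\subsection{The hierarchy and uniform bounds}

A given tuple of particles is destroyed either by an annihilation inside the tuple or by an
annihilation with an outside particle. The forward equation and reversibility therefore give
\begin{equation}\label{E:hier}
\partial_t\gamma_t^{(n,k)}=\Big(\A^\eps-\sum_{i,j}V(x_i,y_j)\Big)\gamma_t^{(n,k)}-B_t^{(n,k)},
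\end{equation}
where
\[
B_t^{(n,k)}(\vec x,\vec y):=
\lambda\sum_i\sum_y\frac{\kappa(x_i,y)}{m(x_i)}\gamma_t^{(n,k+1)}(\vec x,(\vec y,y))
+\lambda\sum_j\sum_x\frac{\kappa(x,y_j)}{m(y_j)}\gamma_t^{(n+1,k)}((\vec x,x),\vec y).
\]
Put $J_t^N:=\lambda\gamma_t^{(1,1)}\kappa$. Then $J^N:=J_t^N\,dt$ is the mean number of
annihilations divided by $N$, so its total mass is at most one.

\begin{lem}\label{L:apriori}
For $t\ge t_0>0$ and all $i,j$, with constants that depend on $t_0,n,k$,
\[
\gamma_t^{(n,k)}\le C,\qquad \gamma_t^{(n,k)}\le Cw(x_i,y_j),\qquad J_t^N\le C\Lambda\kappa,
\qquad B_t^{(n,k)}\le C\Lambda\Big(\sum_ib(x_i)+\sum_jb(y_j)\Big).
\]
\end{lem}

\begin{proof}
By \eqref{E:hier}, $\gamma_t\le P_t^\eps\gamma_0$. Since $m(\gamma_0)\le1$, \eqref{E:hk} gives
the first bound. Now put $h=t_0/2$, and keep only the loss term $V(x_i,y_j)$ in \eqref{E:hier}.
This gives $\gamma_t\le\|\gamma_{t-h}\|_\infty\,q_h(x_i,y_j)$, where $q_h$ is the probability
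that an isolated pair survives until time $h$. As $w\ge(1-e^{-h})q_h$, the second bound follows.
The last two follow from the second and from $\lambda w\kappa=\nu\le C\Lambda\kappa$.
\end{proof}

\section{Hydrodynamic Limits}

It suffices to prove Theorems \ref{T:hydro} and \ref{T:chaos} for deterministic initial
configurations. Indeed, by the Skorokhod representation theorem we may assume that $\X_0^\pm$
converge almost surely. We then condition on them and use bounded convergence, with Lemma
\ref{L:apriori} for the correlation functions.

\subsection{Subsequential limits}

\begin{prop}\label{P:subseq}
Every subsequence has a further subsequence along which $J^N$ converges vaguely to a measure
$J$ on $[0,\infty)\times I$, of mass at most one, with $J(\{t\}\times I)=0$ for all $t\ge0$.
Define $u_\pm$ at every point by \eqref{E:mild}. Then:
\begin{enumerate}
\item[\rm(a)] $u_\pm^h(t):=P_hu_\pm(t-h)$ is continuous on $(h,\infty)\times\bar D_\pm$ and
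decreases to $u_\pm$ as $h\downarrow0$, and $0\le u_\pm(t)\le P_t\mu_\pm$;
\item[\rm(b)] the convergence \eqref{E:conv} holds;
\item[\rm(c)] for each $h>0$, $P_h^\eps\gamma_t^{(n,k)}-(P_hu(t))^{\otimes(n,k)}\to0$ uniformly
in space and in $t\le T$.
\end{enumerate}
\end{prop}

\begin{proof}
A vague limit exists by compactness, and it is carried by $[0,\infty)\times I$. Let $t>0$ and
$h<t/2$ be small. At time $t-h$, each free path has density at most $C_t$. The
$r$-neighborhood of $I$ has $m$-measure at most $C(r\vee\eps)$. By \eqref{E:exit}, a given path
comes within $C\eps$ of $I$ during $(t-h,t+h)$ with probability at most $C_t\ell(2h)$. Hence
$J(\{t\}\times I)=0$.

For $t=0$ we use singularity. Given $\delta>0$, choose disjoint compact sets $K_\pm$ with
$\mu_\pm(K_\pm^c)\le\delta$, and let $5r$ be a positive lower bound for their distance. For
small $\eps$, each annihilation before time $h$ involves a particle that started at distance at
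least $r$ from its set $K_\pm$, or that has moved more than $r$. Thus
$\limsup J^N([0,h)\times S)\le2\delta+Ce^{-cr/\sqrt h}$, and so $J(\{0\}\times I)=0$.

By \eqref{E:hier},
\[
\E\<\phi,\X_t^+\>=\<P_t^\eps\phi,\X_0^+\>-\int_0^t\sum_{x,y}P_{t-s}^\eps\phi(x)\,J_s^N(x,y)\,ds.
\]
This converges to $\<\phi,u_+(t)\rho_+dx\>$, and the same holds for the other sign. In
particular $u_\pm(t)\ge0$ almost everywhere, so $u_\pm^h\ge0$. The function $u_\pm^h$ is given
by \eqref{E:mild} with $(0,t)$ replaced by $(0,t-h)$. Monotone convergence and the absence of
atoms in time give (a).

By \eqref{E:var}, we have convergence in probability at each fixed time. If $\phi$ is
Lipschitz and $s\in[t,t+h]$, then
\[
|\<\phi,\X_s^\pm-\X_t^\pm\>|\le\|\phi\|_\infty\<1,\X_t^\pm-\X_{t+h}^\pm\>
+\frac{{\rm Lip}(\phi)}N\sum_i\sup_{t\le r\le t+h}|X_i(r)-X_i(t)|.
\]
The first term converges in probability to $\|\phi\|_\infty J([t,t+h]\times I)$. This is small
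for small $h$, uniformly in $t\le T$. The second term has mean at most $C\ell(h)$ and variance
$O(1/N)$. The limit in \eqref{E:conv} is continuous in $t$. A finite grid of times now gives
(b) for Lipschitz $\phi$, and hence for continuous $\phi$.

Finally, if tuples with a repeated particle are included in $P_h^\eps\gamma_t^{(n,k)}$, it
changes by at most $C_h/N$ and becomes
\[
\E\Big[\prod_i\<p_h^\eps(x_i,\cdot),\X_t^+\>\prod_j\<p_h^\eps(y_j,\cdot),\X_t^-\>\Big].
\]
So (c) follows from (b), from \eqref{E:lclt}, and from the equicontinuity of the functions
$p_h(x,\cdot)$.
\end{proof}

We now show that every such limit is a solution with rate $a$. By Proposition
\ref{P:unique}(a), this proves Theorem \ref{T:hydro}.

\subsection{Identifying the limit when $\alpha+\beta>0$}

Here $\Lambda$ is bounded. By Lemma \ref{L:apriori}, $J\le C\,dt\,d\sigma$ on $t\ge t_0$. Hence
$u_\pm^h-u_\pm\le C\sqrt h$ for $t\ge2t_0$ and $h<t_0$, so $u_\pm$ are continuous.

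Fix $\phi\in C(\bar D_+\times\bar D_-)$, $\theta\ge1$ and $0<t_1<t_2$. Write $\gamma_t$ and
$B_t$ for the functions with index $(1,1)$. Consider the corrector $\psi:=R_\theta(\phi\nu)$.
As measures on $S$,
\[
\big((\theta-\A^\eps+V)\psi\big)\,m=\phi\nu+\frac\lambda N\psi\kappa
=\lambda\Big(\phi w+\frac\psi N\Big)\kappa=\lambda(\phi+e)\kappa,
\]
where $e=(R_\theta(\phi\nu)-\phi R\nu)/N$ by \eqref{E:w}. Lemma \ref{L:local} gives
$\|e\|_\infty=o(\Lambda G/N)=o(1)$. Testing \eqref{E:hier} against $\psi$, we obtain
\begin{equation}\label{E:test}
\int_{t_1}^{t_2}J_t^N(\phi+e)\,dt=\int_{t_1}^{t_2}\theta\,m(\gamma_t\psi)\,dt
-\Big[m(\gamma_t\psi)\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}m(B_t\psi)\,dt.
\end{equation}
By symmetry, Lemma \ref{L:apriori} and \eqref{E:surf}, with $C$ independent of $\theta$,
\[
|m(\gamma_t\psi)|=|\nu(\phi R_\theta\gamma_t)|\le\frac C\theta,\qquad
|m(B_t\psi)|=|\nu(\phi R_\theta B_t)|
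\le C\int_0^\infty\frac{e^{-\theta s}}{\ell(s)}\,ds\le\frac C{\sqrt\theta}.
\]
Proposition \ref{P:subseq}(c) and the convergence $\nu\to a\sigma$ give
\[
\theta\,m(\gamma_t\psi)=\int_0^\infty\theta e^{-\theta s}\nu(\phi P_s^\eps\gamma_t)\,ds
\longrightarrow\int_0^\infty\theta e^{-\theta s}\int_Ia\phi\,P_su_+(t)\,P_su_-(t)\,d\sigma\,ds,
\]
boundedly in $t\in[t_1,t_2]$. Let $N\to\infty$ in \eqref{E:test}, and then $\theta\to\infty$.
Since $u_\pm$ are continuous,
\[
\int_{[t_1,t_2]\times I}\phi\,dJ=\int_{t_1}^{t_2}\!\!\int_Ia\phi\,u_+u_-\,d\sigma\,dt.
\]
Thus $J=a\,u_+u_-\,dt\,d\sigma$, as required.

\subsection{Identifying the limit when $\alpha=\beta=0$}

The last term in \eqref{E:test} is no longer under control, so we argue differently.

\begin{lem}\label{L:ae}
We have $u_+u_-=0$ almost everywhere on $(0,\infty)\times I$ with respect to $dt\,d\sigma$.
\end{lem}

\begin{proof}
Divide an interval $[t_0,T)$, with $t_0>0$, into windows $W_l=[s_l,s_l+h)$, where $h\le1$. Let
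$\hat\kappa=\kappa/m$. With $i$ running over positive particles and $j$ over negative ones, put
\[
Y:=\frac1{N^2}\sum_l\ \sum_{i,j\text{ alive at }s_l}\int_{W_l}\hat\kappa(X_i(s),X_j(s))\,ds.
\]
The free paths are used here, even after a death. By the Markov property and Proposition
\ref{P:subseq}(a), (c),
\begin{equation}\label{E:Y}
\E Y=\sum_l\int_0^h\kappa(P_s^\eps\gamma_{s_l}^{(1,1)})\,ds
\to\sum_l\int_0^h\!\!\int_IP_su_+(s_l)P_su_-(s_l)\,d\sigma\,ds
\ge\int_{t_0}^T\!\!\int_Iu_+u_-\,d\sigma\,dt.
\end{equation}

The times at which both $i$ and $j$ are still alive contribute
$\lambda^{-1}\int_{t_0}^TJ_t^N(1)\,dt\le1/\lambda$ to $\E Y$. At any other time, one of the two
has died in the current window. A particle dies in at most one window. Hence the times at
which $i$ is dead contribute at most
\[
\frac1N\sum_i\E\max_lH_{i,l},\qquad\text{where }
H_{i,l}:=\frac1N\sum_{\text{all }j}\int_{W_l}\hat\kappa(X_i(s),X_j(s))\,ds.
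\]
After time $t_0$, all free paths have bounded densities. Expand $H_{i,l}^2$ as a sum over $j$
and $j'$. For $j\ne j'$, integrate out $X_j$ and $X_{j'}$, which replaces each $\hat\kappa$ by
at most $Cb$. For $j=j'$, use the Markov property of the pair. By \eqref{E:surf},
\[
\E H_{i,l}^2\le C\iint_{s<s'\text{ in }W_l}
\Big(\frac1{\ell(s'-s)}+\frac1{N\ell(s'-s)^{d+1}}\Big)ds\,ds'\le Ch\big(\sqrt h+G/N\big).
\]
Therefore $\E\max_lH_{i,l}\le(\sum_l\E H_{i,l}^2)^{1/2}\le C(\sqrt h+G/N)^{1/2}$. The same bound
applies to the times at which $j$ is dead. Since $1/\lambda\to0$ and $G/N\to0$, the last
integral in \eqref{E:Y} is at most $Ch^{1/4}$. Let $h\to0$.
\end{proof}

The measure $J$ need not be absolutely continuous a priori, so this lemma alone is not enough
for uniqueness. The next one completes the proof of Theorem \ref{T:hydro}.

\begin{lem}\label{L:cont}
The functions $u_\pm$ are continuous, and $u_+u_-=0$ at every point of $(0,\infty)\times I$.
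\end{lem}

\begin{proof}
Fix $t_0>0$. All estimates below are uniform in $t\ge t_0$, $z\in I$ and small $r$. Put
\[
M_\pm(r):=\sup\{u_\pm(s,x):\ t-r^2\le s\le t,\ |x-z|\le r\}.
\]

\emph{Step 1: the product $M_+M_-$ decays.} The set $[t-3r^2,t-2r^2]\times(I\cap B(z,r))$ has
measure at least $cr^{d+1}$. By Lemma \ref{L:ae} and inner regularity, one of the two functions,
say $u_+$, vanishes on a compact subset $F$ of measure at least $cr^{d+1}$.

Take $(s,x)$ as in the definition of $M_+(r)$. Let $X$ be the reflected diffusion in
$\bar D_+$ started at $x$. Let $L$ be its local time on $I$, normalized so that
$\E\int f(\tau,X_\tau)\,dL_\tau=\iint f(\tau,y)p_\tau(x,y)\,\sigma(dy)\,d\tau$. Put
$A:=\int_0^{3r^2}\1_F(s-\tau,X_\tau)\,dL_\tau$. The Gaussian bounds and the Markov property give
\[
\E A\ge cr,\qquad \E A^2\le2\Big(\sup_y\E_yL_{3r^2}\Big)^2\le Cr^2.
\]
So the path $(s-\tau,X_\tau)$ hits $F$ by time $3r^2$ with probability at least a constant
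$c_1>0$. By \eqref{E:exit}, there is a constant $Q\ge2$ such that $X$ leaves $B(z,Qr)$ by that
time with probability at most $c_1/2$.

Let $\tau_*$ be the minimum of this hitting time, this exit time and $3r^2$. By Proposition
\ref{P:subseq}(a), $u_+^h(s)\le P_\tau u_+^h(s-\tau)$. Thus, for small $h$, the process
$u_+^h(s-\tau,X_\tau)$, $\tau\le3r^2$, is a bounded continuous submartingale. Optional
stopping, followed by $h\downarrow0$, gives
\[
u_+(s,x)\le\E\,u_+(s-\tau_*,X_{\tau_*})\le(1-c_1/2)M_+(Qr).
\]
Whichever function vanishes on $F$, we conclude that
$M_+(r)M_-(r)\le(1-c_1/2)M_+(Qr)M_-(Qr)$. Iteration gives an exponent $\eta\in(0,1)$ with
\begin{equation}\label{E:decay}
M_+(r)\wedge M_-(r)\le Cr^{2\eta}.
\end{equation}
In particular $u_+(t,z)u_-(t,z)=0$.

\emph{Step 2: the common flux is small.} Choose the sign for which
$M_\pm(\sqrt r)\le Cr^\eta$. Apply \eqref{E:mild} for this sign between the times $t-r^2$ and
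$t+r^2$. By the Gaussian lower bound, the nonnegativity of $u_\pm$ and \eqref{E:exit},
\[
cr^{-d}J\big([t-r^2,t]\times B(z,r)\big)\le P_{2r^2}u_\pm(t-r^2)(z)
\le M_\pm(\sqrt r)+Ce^{-c/\sqrt r}\le Cr^\eta.
\]

\emph{Step 3: continuity.} Cover $I$ by balls of radius $r$ with centers in $I$ and bounded
overlap. Step 2 and the upper heat kernel bound give, for both signs and all $x$,
\[
\int_{[t-r^2,\,t-r^2/4)\times I}p_{t-s}(x,y)\,J(ds,dy)\le Cr^\eta.
\]
Summing over $r=2^{-j}\sqrt h$, $j\ge0$, we get $0\le u_\pm^h-u_\pm\le Ch^{\eta/2}$ for
$t\ge t_0$. Since $u_\pm^h$ are continuous, so are $u_\pm$.
\end{proof}

\section{Propagation of Chaos}

\subsection{Proof of Theorem \ref{T:chaos}}

We drop the index $(n,k)$. For $t\in[t_0,T]$ and $h<(t_0/2)\wedge1$, \eqref{E:hier} gives
\begin{equation}\label{E:short}
0\le P_h^\eps\gamma_{t-h}-\gamma_t
=\int_0^hP_s^\eps\Big(\sum_{i,j}V(x_i,y_j)\gamma_{t-s}+B_{t-s}\Big)ds.
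\end{equation}
By Proposition \ref{P:subseq}(c) and the continuity of $u_\pm$, the difference
$P_h^\eps\gamma_{t-h}-u(t)^{\otimes}$ tends to zero uniformly as $N\to\infty$ and then $h\to0$.
It remains to estimate \eqref{E:short}.

Its $L^1(m)$ norm is $m(\gamma_{t-h})-m(\gamma_t)$. By Proposition \ref{P:subseq}(c),
$m(\gamma_t)$ converges uniformly to $\|u_+(t)\|_1^n\|u_-(t)\|_1^k$, which is continuous in
$t$. This proves (a). If $\Lambda$ is bounded, Lemma \ref{L:apriori} and \eqref{E:surf} bound
\eqref{E:short} pointwise by
\[
\frac{C\Lambda}N\sum_{i,j}R\kappa(x_i,y_j)+C\sqrt h.
\]
The first term is $O(1/N)$ on the set in (b), because $\supp\kappa$ lies within $C\eps$ of the
diagonal. It is at most $C\lambda G/N$ everywhere. This proves (b) and (c). \qed

\subsection{The density of the tracer}

From now on we work under the hypotheses of Theorem \ref{T:rate}. All times are at most $T$.
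The free paths are independent and have densities at most $K$ at all times.

\begin{lem}\label{L:density}
In Lemma \ref{L:tracer}, for all $U$ and $i$, all $s<s'$, and all
$y,y'\in D_+^\eps\cup D_-^\eps$,
\[
\P(Z_s^i=y)\le Cm(y),\qquad\P(Z_s^i=y,\ Z_{s'}^i=y')\le C\ell(s'-s)^{-d}m(y)m(y').
\]
\end{lem}

\begin{proof}
On $D_+^\eps\cup D_-^\eps$ define $Wf(x):=KN\sum_yV(x,y)f(y)m(y)$. This operator is symmetric
and preserves positivity, and $W1=K\lambda b$. By \eqref{E:surf},
$\|P_r^\eps W\|_{\infty\to\infty}=\|WP_r^\eps\|_{1\to1}\le Cr^{-1/2}$. Consider
\[
\Pi_s:=e^{s(\A^\eps+W)}=\sum_{j\ge0}\int_{r_0+\dots+r_j=s}
P_{r_0}^\eps WP_{r_1}^\eps\cdots WP_{r_j}^\eps .
\]
The integral of $(r_1\cdots r_j)^{-1/2}$ over $\{r_1+\dots+r_j\le s\}$ equals
$(\pi s)^{j/2}/\Gamma(1+j/2)$. Hence $\Pi_s1\le C$.

In the $j$th term, some $r_l$ is at least $s/(j+1)$. For this index,
$\|P_{r_l}^\eps\|_{1\to\infty}\le C(j+1)^{d/2}\ell(s)^{-d}$. Group the factors to its left as
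$P_r^\eps W$ and those to its right as $WP_r^\eps$. The kernel of $\Pi_s$ with respect to $m$
then satisfies
\[
\Pi_s(y,y')\le C\ell(s)^{-d}\sum_j\frac{(j+1)^{1+d/2}C^j}{\Gamma(1+j/2)}\le C\ell(s)^{-d}.
\]

Now take a union bound over the sequences of distinct carriers $i_0,\dots,i_j$. Given the paths,
the times $\tau_{i_{l-1}i_l}$ are independent, with densities at most
$V(X_{i_{l-1}}(r),X_{i_l}(r))$. There are at most $N$ choices for $i_l$. Its path is independent
of the earlier ones and enters the bound only from the time at which it takes over, when its
density is at most $K$. Each change of carrier thus contributes at most the operator $W$. Using
the symmetry of $\Pi_s$, we obtain
\[
\P(Z_s^i=y,\ Z_{s'}^i=y')\le K\,\Pi_s1(y)\,m(y)\,\Pi_{s'-s}(y,y')\,m(y'),
\]
and similarly $\P(Z_s^i=y)\le K\,\Pi_s1(y)\,m(y)$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{T:rate}}

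We may assume $N\ge n\vee k$, since otherwise \eqref{E:rate1} is trivial. Let $\mathcal T$ be a
set of $n$ positive and $k$ negative \emph{tagged} particles, with prescribed positions $x_r$,
$r\in\mathcal T$, at time $t$. Let $\hat\E_r$ denote integration against the law of $X_r$,
restricted to $\{X_r(t)=x_r\}$ and divided by $m(x_r)$. Let $\hat\E$ be the product of these
integrals. By reversibility, $\hat\E_r$ is at most $K$ times the expectation for a walk run
backward in time from $x_r$.

\emph{Step 1: an exact formula.} For $r\in U\subset\{\text{all particles}\}$, put
\[
\xi_r^U:=\exp\Big(-\sum_{i\notin U}\int_0^tV(X_r(s),X_i(s))\,
\1\{i\text{ is alive at time }s\text{ in the system without }U\}\,ds\Big).
\]
Until a tagged particle dies, the untagged ones evolve as in the system without $\mathcal T$.
So all tagged particles survive until $t$ exactly when two conditions hold. First, no time
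$\tau_{rr'}$ with $r,r'\in\mathcal T$ is at most $t$. Second, no time $\tau_{ri}\le t$ occurs
while $i$ is alive in the system without $\mathcal T$. These clocks are independent of that
system. By exchangeability,
\begin{equation}\label{E:cavity}
\gamma_t^{(n,k)}=\big(1+O(1/N)\big)\,\hat\E\Big[e^{-A}\,\E'\prod_{r\in\mathcal T}
\xi_r^{\mathcal T}\Big],\qquad A:=\sum_{\{r,r'\}\subset\mathcal T}\int_0^tV(X_r,X_{r'})\,ds,
\end{equation}
where $\E'$ averages over the system without $\mathcal T$. By \eqref{E:surf},
\begin{equation}\label{E:direct}
\hat\E(1-e^{-A})\le\hat\E A\le CG/N.
\end{equation}
Let $f_\pm$ be the one-particle correlation functions. The same argument with one tagged
particle gives $f_\pm(t,x_r)=\hat\E_r\E'\xi_r^{\{r\}}$. Here and in Step 2, $\E'$ averages over
everything except $X_r$.

\emph{Step 2: the influence of one particle.} Let $r\in U$ and $i\notin U$. Lemma
\ref{L:tracer} gives
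\[
|\xi_r^U-\xi_r^{U\cup\{i\}}|\le\Delta_i:=\int_0^tV(X_r(s),Z_s^i)\,ds.
\]
The tracer is independent of $X_r$. Say that $r$ is positive; the other case is symmetric. By
Lemma \ref{L:density} and \eqref{E:surf},
\begin{align}
\hat\E_r\E'\Delta_i&\le\frac CN\int_0^tP_{t-s}^\eps b(x_r)\,ds\le\frac CN,\label{E:first}\\
\hat\E_r\E'\Delta_i^2&\le\frac C{N^2}\iint_{s<s'<t}\ \sum_{x',y'}p_{t-s'}^\eps(x_r,x')\kappa(x',y')
\sum_{x,y}\frac{p_{s'-s}^\eps(x',x)\kappa(x,y)}{\ell(s'-s)^d}\,ds\,ds'\notag\\
&\le\frac C{N^2}\int_0^t\frac{ds}{\ell(s)}\int_0^t\frac{ds}{\ell(s)^{d+1}}
\le\frac{CG}{N^2}.\label{E:second}
\end{align}
Delete the other tagged particles one at a time. Then \eqref{E:first} gives
\begin{equation}\label{E:mean}
|\hat\E_r\E'\xi_r^{\mathcal T}-f_\pm(t,x_r)|\le C/N.
\end{equation}
Next apply \eqref{E:ES} conditionally on $X_r$, with $F=\xi_r^{\mathcal T}$ and
$F_i=\xi_r^{\mathcal T\cup\{i\}}$. By \eqref{E:second}, the variance under $\E'$ satisfies
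\begin{equation}\label{E:varxi}
\hat\E_r\Var'\xi_r^{\mathcal T}\le CG/N.
\end{equation}

\emph{Step 3: factorization.} For random variables with values in $[0,1]$, the standard
deviation of a product is at most the sum of the standard deviations. This follows by comparing
with an independent copy. Removing one factor at a time and using the Cauchy--Schwarz
inequality, we get
\[
\Big|\E'\prod_r\xi_r^{\mathcal T}-\prod_r\E'\xi_r^{\mathcal T}\Big|
\le(n+k)\sum_r\Var'\xi_r^{\mathcal T}.
\]
The quantity $\E'\xi_r^{\mathcal T}$ depends only on the path $X_r$. Combining \eqref{E:cavity},
\eqref{E:direct}, \eqref{E:mean} and \eqref{E:varxi} therefore gives
\begin{equation}\label{E:factor}
\big\|\gamma_t^{(n,k)}-f(t)^{\otimes(n,k)}\big\|_\infty\le CG/N.
\end{equation}

\emph{Step 4: the lattice equation.} Let $d(t):=\max_\pm\|f_\pm(t)-u_\pm^\eps(t)\|_\infty$.
Subtract the Duhamel formulas for \eqref{E:hier} and \eqref{E:lattice}. By \eqref{E:factor} with
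$n=k=1$ and by \eqref{E:surf},
\[
d(t)\le C\int_0^t(t-s)^{-1/2}\big(d(s)+G/N\big)\,ds.
\]
Iterating once and applying Gronwall's lemma gives $d(t)\le CG/N$. With \eqref{E:factor}, this
proves \eqref{E:rate1}. Then \eqref{E:rate2} follows from \eqref{E:var}. \qed

\subsection{Proof of the lower bound in Theorem \ref{T:rate}}

Write $\gamma_t=\gamma_t^{(1,1)}$, $B_t=B_t^{(1,1)}$ and $U_t=u^\eps(t)^{\otimes(1,1)}$. Then
$U_0=\gamma_0$ and $\partial_tU_t=\A^\eps U_t-\tilde B_t$, where $\tilde B_t$ is obtained from
$B_t$ by replacing the three-particle functions with products of $u_\pm^\eps$. By
\eqref{E:rate1} with $T=1$,
\[
|B_t-\tilde B_t|(x,y)\le C\,(G/N)\,(b(x)+b(y)).
\]
Duhamel's formula and \eqref{E:surf} give, for $t\le1$,
\begin{equation}\label{E:lower}
U_t-\gamma_t\ge\int_0^tP_s^\eps(V\gamma_{t-s})\,ds-C\sqrt t\;G/N.
\end{equation}
By \eqref{E:lattice} and \eqref{E:surf}, $u_\pm^\eps(t)\ge1/K-C\sqrt t$. So \eqref{E:rate1}
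gives $\gamma_t\ge1/(8K^2)$ when $t$ and $G/N$ are small. For such $t\ge\eps$, \eqref{E:diag}
shows that the integral in \eqref{E:lower} is at least $cG/N$ on $\supp\kappa$, with $c$
independent of $t$.

We can therefore fix $t_1>0$ such that $U_t-\gamma_t\ge cG/(2N)$ on $\supp\kappa$ for
$\eps\le t\le t_1$. For $t<\eps$, the difference is at least $-CG/N$. Hence
\[
\E\<1,\X_{t_1}^\pm\>-\<1,u_\pm^\eps(t_1)m\>=\lambda\int_0^{t_1}\kappa(U_t-\gamma_t)\,dt
\ge\lambda\kappa(1)\Big(\frac c2(t_1-\eps)-C\eps\Big)\frac GN.
\]
Since $\kappa(1)\to\sigma(I)>0$, this proves \eqref{E:rate3}. \qed

\end{document}
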